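\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\DeclareMathOperator{\breadth}{breadth}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the ropelength conjecture of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao proved that the ropelength $R(K)$ of an alternating knot $K$ is bounded below by a constant multiple of its crossing number $Cr(K)$. We give a simpler proof, in which one explicit shear of $\R^3$ folds a lattice knot into a book with four pages. It yields $R(K)>\frac{3}{28}Cr(K)$, and it applies to alternating links as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $R(K)$ denote the ropelength of a knot or link $K$, the least length of a representative of unit thickness, and let $Cr(K)$ denote its crossing number. Settling an old conjecture, Diao \cite{Diao2024} proved that $R(K)\ge b_0Cr(K)$ for all alternating knots, with $b_0>1/59.5$ in the preprint and $b_0>1/56$ in the published version. His argument doubles a lattice knot into a reverse parallel link and adjusts the framing. It then passes from the Kauffman polynomial of the knot to the HOMFLY-PT polynomial of the double by Rudolph's congruence \cite{Rudolph}, from there to the braid index, and from the braid index to length by the analysis of Seifert circles in \cite{Diao2020}.

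We show that the lattice knot itself can be folded into an arc presentation with at most one arc per edge. The theorem then follows from classical estimates for the Kauffman polynomial, with no doubling, framing, congruence or braid index. The constant becomes $b_0=3/28$, and the proof covers alternating links, which were left open in \cite{Diao2024}. Arc presentations have been used before in the opposite direction, to bound ropelength and lattice length from above \cite{CFM,HKNO}.

\section{Arc presentations of lattice knots}

A {\em page} is a half-plane in $\R^3$ bounded by the $z$-axis. An {\em arc presentation} of a knot or link $K$ is a representative made of finitely many simple arcs, which lie in distinct pages and meet the axis exactly at their end points. The {\em arc index} $\alpha(K)$ is the least possible number of arcs.

Let $K_c$ be a representative of $K$ on the cubic lattice. Its {\em vertices} are all the points of $\Z^3$ on it. They divide it into $\ell(K_c)$ unit {\em edges}, called $x$-, $y$- or $z$-edges according to their direction.

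\begin{lemma}\label{fold}
If $K_c$ is a lattice representative of a knot or link $K$, then $\alpha(K)\le\frac23\ell(K_c)$.
\end{lemma}

\begin{proof}
After a cyclic permutation of the coordinates, at least a third of the edges are $x$-edges. So it suffices to find an arc presentation with one arc for each $y$-edge and each $z$-edge.

For $\e>0$, let $w:\R\to\R$ be the continuous zigzag function given by
$$
w(t)=(-1)^n(t-n)/\e\qquad\text{for } n\in\Z,\ |t-n|\le\tfrac12 .
$$
If $|c|<1/(2\e)$, then the solutions of $w(t)=c$, in increasing order, are
$$
t_n(c)=n+(-1)^n\e c,\qquad n\in\Z .
$$
Move each vertex $(i,j,k)$ of $K_c$ to the point $(x,y,z)$ with
$$
x=i,\qquad y=t_j(x),\qquad z=t_k(y),
$$
keeping the edges straight and retaining their names. The displacements tend to $0$ with $\e$. Fix $\e$ so small that the resulting polygon $P$ is ambient isotopic to $K_c$ and $|x|,|y|<1/(2\e)$ on $P$. Now apply the shear
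$$
H(x,y,z)=(X,Y,z),\qquad X=x-w(y),\quad Y=y-w(z).
$$
This is a piecewise linear homeomorphism of $\R^3$, since $z$, $y$, $x$ can be recovered in turn. Replacing $w$ by $sw$, $0\le s\le1$, gives an isotopy from the identity to $H$. Hence $H(P)$ represents $K$. Since each $t_n$ is an affine function, the edges of $P$ behave as follows.
\begin{itemize}
\item[(i)] Along an $x$-edge, $y=t_j(x)$ and $z=t_k(y)$. Thus $X=Y=0$.
\item[(ii)] Along a $y$-edge, $z=t_k(y)$ and $x$ is constant, while $y$ runs between $t_j(x)$ and $t_{j+1}(x)$. Thus $Y=0$, and $X$ vanishes exactly at the two ends.
\item[(iii)] Along a $z$-edge, $x$ and $y=t_j(x)$ are constant, while $z$ runs between $t_k(y)$ and $t_{k+1}(y)$. Thus $X=0$, and $Y$ vanishes exactly at the two ends.
\end{itemize}
So $H$ sends the $x$-edges into the axis. It sends every other edge to an arc that meets the axis exactly at its ends and lies in one of the four pages forming $\{XY=0\}$.

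These arcs have disjoint interiors, so rotating them about the axis through distinct small angles is an isotopy. Afterwards each arc has a page to itself. Finally, orient the link, and push each of its maximal segments on the axis slightly into the page of the arc that follows it, keeping the initial point of the segment fixed. The segment becomes part of that arc, and we have the required arc presentation.
\end{proof}

\begin{remark}
The curve that $H$ straightens into the axis is $\{x=w(y),\ y=w(z)\}$. It runs back and forth along the rows of one horizontal layer of the lattice, then through the next layer in reverse, and so on. This ordering of a grid is a standard device for embedding abstract graphs in books \cite{BK,CLR}. The shear shows that it can be realized without changing the knot type. The factor $2/3$ is obtained as in \cite{Diao2020}.
\end{remark}

\section{The ropelengths of alternating knots and links}

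Let $F_K(v,z)$ be the Kauffman polynomial of $K$, where $v$ is the framing variable, and let $\breadth_v(F_K)$ be the difference between its highest and lowest exponents of $v$. We use three published results.
\begin{itemize}
\item[(A)] (Thistlethwaite \cite{Thistlethwaite}; see also \cite[p.~62]{Cromwell}.) If a knot or link $K$ has a connected alternating diagram, then $\breadth_v(F_K)\ge Cr(K)$.
\item[(B)] (Morton and Beltrami \cite{MB}.) Every knot or link $K$ satisfies $\alpha(K)\ge\breadth_v(F_K)+2$.
\item[(C)] (Diao, Ernst and Janse van Rensburg \cite[Lemma 1 and its proof]{Diao2002}; stated in this form in \cite[Section 3]{Diao2020}.) Every knot or link $K$ has a lattice representative $K_c$ with $\ell(K_c)<14R(K)$.
\end{itemize}
The proof in \cite{Diao2024} also relies on (C), and on (A) in a stronger mod $2$ form. Inequality (B), which is proved in \cite{MB} by a direct combinatorial argument, takes the place of the Morton--Franks--Williams inequality.

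\begin{theorem}\label{main}
Every alternating knot $K$ satisfies $R(K)>\frac{3}{28}\,(Cr(K)+2)$. In particular, $R(K)\ge b_0Cr(K)$ with $b_0=3/28>1/56>1/59.5$.
\end{theorem}

\begin{proof}
Choose $K_c$ as in (C). Applying (A), (B), Lemma \ref{fold} and (C) in this order gives
\[
Cr(K)+2\le\breadth_v(F_K)+2\le\alpha(K)\le\tfrac23\,\ell(K_c)<\tfrac{28}{3}\,R(K).\qedhere
\]
\end{proof}

\begin{remark}
The same proof applies to every link with a connected alternating diagram. For an arbitrary alternating link $K$, let $K_1,\dots,K_m$ be the sublinks given by the connected pieces of an alternating diagram. Then $K$ is their split union, so $Cr(K)\le\sum Cr(K_i)$. Deleting components does not decrease thickness, so $R(K)\ge\sum R(K_i)$. Therefore $R(K)>\frac{3}{28}Cr(K)$ for all alternating links.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} F.~Bernhart and P.~C.~Kainen, {\em The book thickness of a graph}, J. Combin. Theory Ser. B \textbf{27} (1979), 320--331.

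\bibitem{CFM} J.~Cantarella, X.~W.~Faber and C.~A.~Mullikin, {\em Upper bounds for ropelength as a function of crossing number}, Topology Appl. \textbf{135} (2004), 253--264.

\bibitem{CLR} F.~R.~K.~Chung, F.~T.~Leighton and A.~L.~Rosenberg, {\em Embedding graphs in books: a layout problem with applications to VLSI design}, SIAM J. Algebraic Discrete Methods \textbf{8} (1987), 33--58.

\bibitem{Cromwell} P.~R.~Cromwell, {\em Arc presentations of knots and links}, Knot Theory (Warsaw, 1995), Banach Center Publ. \textbf{42} (1998), 57--64.

\bibitem{Diao2020} Y.~Diao, {\em Braid index bounds ropelength from below}, J. Knot Theory Ramifications \textbf{29} (2020), 2050019.

\bibitem{Diao2024} Y.~Diao, {\em The ropelength conjecture of alternating knots}, Math. Proc. Cambridge Philos. Soc. \textbf{177} (2024), 367--369; arXiv:2208.00123.

\bibitem{Diao2002} Y.~Diao, C.~Ernst and E.~J.~Janse van Rensburg, {\em Upper bounds on linking numbers of thick links}, J. Knot Theory Ramifications \textbf{11} (2002), 199--210.

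\bibitem{HKNO} K.~Hong, H.~Kim, S.~No and S.~Oh, {\em Minimum lattice length and ropelength of knots}, arXiv:1411.1845.

\bibitem{MB} H.~R.~Morton and E.~Beltrami, {\em Arc index and the Kauffman polynomial}, Math. Proc. Cambridge Philos. Soc. \textbf{123} (1998), 41--48.

\bibitem{Rudolph} L.~Rudolph, {\em A congruence between link polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{107} (1990), 319--327.

\bibitem{Thistlethwaite} M.~B.~Thistlethwaite, {\em Kauffman's polynomial and alternating links}, Topology \textbf{27} (1988), 311--318.

\end{thebibliography}
\end{document}
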